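\documentclass[11pt,aps,prx,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{result}{Result}
\newcommand{\Tf}{\mathcal T_{\rightarrow}}
\newcommand{\Tb}{\mathcal T_{\leftarrow}}
\newcommand{\tr}{^{\mathsf T}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Nearly ideal, waveform-preserving one-way transmission through bilinear spring systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two bars are joined by a passive network of masses, levers, and linear and bilinear springs, so that transmission is independent of the wave amplitude. We prove that such a junction can come arbitrarily close to an ideal diode, for any given unequal stiffnesses in tension and compression. One mass and one bilinear spring suffice for energy transmission arbitrarily close to one forwards and zero backwards. The output is frequency shifted, and we show that a single bilinear spring is exactly reciprocal at the incident frequency. With four bilinear springs a lossless junction transmits almost all the energy at the incident frequency, while its backward transmission from rest is exactly zero. Finally, for any prescribed frequency band we construct a finite chain that is exactly linear for incidence from either side alone. It passes every waveform in the band from the left with a delay and an arbitrarily small error, and passes nothing from the right.
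\end{abstract}

\maketitle

\section{Introduction}

In a linear, time-invariant elastic structure, exchanging source and receiver leaves the transmitted signal unchanged. A mechanical diode has to defeat this reciprocity. Ideally it would pass a wave intact in one direction and stop it in the other, whatever its amplitude and shape, and would draw no external power.

Mean flow and material modulation break reciprocity but need an energy supply \cite{Nassar}. Passive diodes rely on nonlinearity and asymmetry. The early designs shift the wave to a frequency that a filter lets through \cite{Liang,Boechler}. Later ones deliver an output at the incident frequency \cite{Darabi,Gliozzi,Fang}, using nonlinearities whose effect varies with amplitude. Electromagnetic diodes share this restriction. A single nonlinear resonance must trade forward transmission against the range of working powers \cite{SounasPRB}. Two resonances relax the trade-off \cite{SounasNE}, and transmission of 95--99\% has been measured over a power range of 6.3~dB \cite{Yang}. A recent superconducting diode reaches a contrast of 53~dB at an insertion loss of 4.6~dB, with a power window of a few decibels \cite{MacKay}.

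A bilinear spring, with one stiffness in tension and another in compression, has no amplitude scale and hence no power window. Lu and Norris found nonreciprocal pulse transmission in a graded chain of 100 such springs \cite{Lu1}. The effect was narrowband, and less than half of the energy was transmitted. They then coupled two bars through one bilinear spring, one mass and one linear spring \cite{Lu2}. Their computed example transmits about 50\% of the energy in one direction and 3.85 times less in the other. Related effects have been computed in bimodular layers \cite{Yastrebov} and in bilinearly coupled oscillators \cite{Kogani}.

Here we show that amplitude independence is compatible with nearly perfect transmission, complete blocking, waveform preservation and arbitrary bandwidth, all in one device. We know of no earlier passive design with this combination. Table~\ref{tab} lists our three junctions. Besides the elements of Ref.~\cite{Lu2} they use grounded springs and ideal levers, and the third has two dashpots, which can be removed for pulses. The last two are built on a static element that violates the Maxwell--Betti relation. Static nonreciprocity is known \cite{Coulais}, also in bilinear structures \cite{Wallen}. We use it to give the waves from the two sides separate invariant subspaces, an idea related to the similar normal modes of Rosenberg \cite{Rosenberg}.

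\begin{table}[h]
\begin{tabular}{lcccc}
\hline\hline
Junction & Bilinear springs & Forward & Backward & Forward output\\
\hline
Ref.~\cite{Lu2} & 1 & $\approx0.5$ & $\approx0.13$ & distorted\\
I & 1 & $1-O(\eta^2)$ & $O(\eta^2)$ & harmonics\\
II & 4 & $1-O(\eta^2)$ & $0$ from rest & incident frequency\\
III & $8N$ & $\ge(1-\epsilon)^2$ from rest & $0$ from rest & incident waveform\\
\hline\hline
\end{tabular}
\caption{Transmitted energy fractions, all independent of amplitude. The design parameters $\eta$ and $\epsilon$ are arbitrarily small. Junctions I and II are tuned to one frequency. Junction III has $N$ cells and covers any prescribed band.}
\label{tab}
\end{table}

Section~\ref{s2} determines what one bilinear spring can and cannot do. Section~\ref{s3} introduces the four-spring element and the frequency-preserving diode. The broadband chain is constructed and solved in Section~\ref{s4}, and Section~\ref{s5} gives conclusions and limitations. Two longer proofs are in the appendices. All our results are analytical.

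\section{Transmission through a single bilinear spring}\label{s2}

\subsection{System assumptions}

The bars are semi-infinite and identical, and units are chosen so that their impedance is 1. A bar carrying an incident displacement wave $f$, whose end has displacement $u$, carries the outgoing wave $u-f$. It exerts the force $2f'-u'$ on the junction, where a prime denotes a time derivative. With incident waves $f_L$ and $f_R$, the junction displacements $\bm z$ satisfy
\begin{equation}\label{eom}
\bm M\bm z''+\bm B\bm z'+\nabla W(\bm z)=2f_L'\bm e_L+2f_R'\bm e_R .
\end{equation}
Here $W$ is the elastic energy, $\bm e_L$ and $\bm e_R$ select the bar ends, and $\bm B=\bm e_L\bm e_L\tr+\bm e_R\bm e_R\tr$ if the junction is lossless. For incidence from one side, the transmitted wave $T$ is the displacement of the opposite end.

The energy fraction $\langle T'^2\rangle/\langle f'^2\rangle$ is denoted by $\Tf$ for incidence from the left and $\Tb$ for incidence from the right. Brackets are long-time averages, understood as lower limits in lower bounds and upper limits in upper bounds. ``From rest'' means that the junction is undeformed and motionless when the wave arrives at $t=0$.

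A bilinear spring has unequal positive stiffnesses $\kappa(1+\delta)$ in compression and $\kappa(1-\delta)$ in tension. Its energy at extension $q$ is $\kappa\psi(q)$, where
\begin{equation}
\psi(q)=\tfrac12\big(q^2-\delta\, q|q|\big).
\end{equation}
We allow rigid massless levers with linear kinematics, so the extension of a spring can be any fixed linear combination of displacements. Every nonnegative quadratic form is then the energy of a set of linear springs. A lever can also rescale $\kappa$ and reverse the sign of $\delta$. We therefore fix an arbitrary $\delta\in(0,1)$ throughout. Constants $C$ may depend on it.

The force $\nabla W$ is Lipschitz and positively homogeneous of degree one. Multiplying a solution and its incident waves by a positive number gives another solution, so every result below holds at every amplitude.

\subsection{Reciprocity at the incident frequency}

Suppose the junction has exactly one bilinear spring, with extension $\bm\ell\tr\bm z$. Then
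\[
\nabla W=\bm K\bm z-\kappa\delta\,|\bm\ell\tr\bm z|\,\bm\ell
\]
with $\bm K$ symmetric. At frequency $\omega$ define
\begin{equation}
\bm G=(\bm K-\omega^2\bm M+i\omega\bm B)^{-1},\qquad
G_{L,R}=\bm\ell\tr\bm G\bm e_{L,R},\qquad G_0=\bm e_R\tr\bm G\bm e_L .
\end{equation}
We assume that the symmetric matrix $\bm G$ exists and that $G_LG_R\neq0$. In words, the linear part has no trapped mode at $\omega$, and the spring is excited from both sides.

Let $\bm z$ be any solution with $f_L=\cos\omega t$ and $f_R=0$. Put $\lambda=G_R/G_L$ and
\begin{equation}\label{conj}
\tilde{\bm z}(t)=|\lambda|\,\bm z\Big(t+\frac{\arg\lambda}{\omega}\Big)
+\Re\big[2i\omega\,\bm G(\bm e_R-\lambda\bm e_L)e^{i\omega t}\big].
\end{equation}
The first term solves Eq.~\eqref{eom} for $f_L=\Re(\lambda e^{i\omega t})$. The second does not extend the bilinear spring, because $G_R-\lambda G_L=0$, so it can be superposed on the first. It cancels the wave from the left and supplies one from the right. Hence $\tilde{\bm z}$ is a solution with $f_L=0$ and $f_R=\cos\omega t$. The map \eqref{conj} is invertible.

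Now let $\bm z$ be periodic, with period any multiple of $2\pi/\omega$, and let $F$ be the complex amplitude of $\kappa\delta|\bm\ell\tr\bm z|$ at frequency $\omega$. The corresponding amplitude for $\tilde{\bm z}$ is $\lambda F$. By Eq.~\eqref{eom}, the two transmitted amplitudes at $\omega$ are $2i\omega G_0+G_RF$ and $2i\omega G_0+G_L\lambda F$, which are equal.

\begin{result}\label{r1}
With one bilinear spring, under the above assumptions, the motions for left and right incidence are in one-to-one correspondence. Corresponding periodic states have the same complex transmission coefficient at the incident frequency.
\end{result}

This is an exact counterpart, with all harmonics included, of the power-rescaling symmetry of a single-mode nonlinear resonator \cite{SounasPRB,MacKay}. It applies to the junction of Ref.~\cite{Lu2}. If the steady state computed there is unique, its nonreciprocity lies wholly in the harmonics, and at most about 13\% of the energy crosses at the incident frequency in either direction.

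\subsection{Transmission design: a nearly ideal energy diode}

Scale time so that $\omega=1$. Attach a mass $m$ to the end $x$ of the left bar, and leave the end $y$ of the right bar massless. For small $\eta>0$ take
\begin{equation}\label{Wres}
m=\eta^{-3},\qquad
W=\tfrac12(m+k)x^2+\tfrac12y^2+w(a,b),\qquad a=\frac{x}{\sqrt\eta},\quad b=\sqrt\eta\,y .
\end{equation}
As in Ref.~\cite{Lu2}, the junction is lossless and its equations are of third order. Junction I has
\begin{equation}\label{wI}
w(a,b)=-\tfrac12\chi\,(a+b)|a+b| ,
\end{equation}
with constants $\chi,k>0$ chosen below. Since
\begin{equation}\label{room}
mx^2+y^2\ge(a^2+b^2)/\eta ,
\end{equation}
the difference $W-(\chi/\delta)\psi(a+b)$ is a positive quadratic form for small $\eta$. Thus $W$ is realized by one bilinear spring and linear springs.

To leading order in $\eta$, the right end obeys $y'+y+\phi(x)=2f_R'$ with $\phi(x)=-\chi|x|$. Let $Y$ be the periodic solution of
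\begin{equation}\label{Y}
Y'+Y+\phi(\cos t)=0 .
\end{equation}
It is nonconstant and proportional to $\chi$, so we can fix $\chi$ and $k$, independently of $\eta$, by
\begin{equation}\label{tune}
2\langle Y'^2\rangle=1,\qquad k=2\langle Y^2\rangle .
\end{equation}
The first condition is critical coupling: the mass radiates equally into both bars. The second keeps it on resonance. Appendix~\ref{aA} proves that for $f_L=\cos t$, $f_R=0$ and \emph{every} initial state,
\begin{equation}\label{est}
\limsup_{t\to\infty}\big(|x-\cos t|+|x'+\sin t|+|y-Y|+|y'-Y'|\big)\le C\eta .
\end{equation}
The junction energy is therefore bounded. Its rate of change is $f_L'^2-(x'-f_L')^2-y'^2$, and averaging gives $\Tf\ge1-C\eta^2$.

For incidence from the right we use Eq.~\eqref{conj}. Here $\bm G^{-1}=\operatorname{diag}(k+i,1+i)$ and $\bm\ell=(\eta^{-1/2},\eta^{1/2})\tr$, so $\lambda=\eta(k+i)/(1+i)$. Every backward solution has the form \eqref{conj}, and both terms of its $x$ component carry the factor $\lambda$. By Eq.~\eqref{est}, its transmitted velocity is eventually at most $C\eta$.

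\begin{result}\label{r2}
For all small $\eta$, junction I has $\Tf\ge1-C\eta^2$ and $\Tb\le C\eta^2$ at its design frequency, for every amplitude and every initial state.
\end{result}

The mechanism is harmonic generation behind a filter, as in Ref.~\cite{Liang}, but the conversion is almost complete at all amplitudes.

\section{Transmission through a four-spring gate}\label{s3}

\subsection{The gate}

To get past Result~\ref{r1}, we connect a massless slider $s$ to four identical bilinear springs with extensions $s\pm p$ and $s\pm q$. The stored energy is
\begin{equation}
V(p,q)=\min_s\big[\psi(s+p)+\psi(s-p)+\psi(s+q)+\psi(s-q)\big].
\end{equation}
The slider is in equilibrium when
\begin{equation}
s=\tfrac12\delta\,\big[\max(|s|,|p|)+\max(|s|,|q|)\big].
\end{equation}
The right side is a contraction in $s$. The solution is therefore unique and Lipschitz in $(p,q)$, and $\nabla V$ is Lipschitz.

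Put $\sigma=\delta/(2-\delta)\in(0,1)$. For $|q|\le\sigma|p|$ the solution is $s=\sigma|p|$, and
\[
V=(s^2+p^2-2\delta s|p|)+(1-\delta)(s^2+q^2)=(1-\delta\sigma)p^2+(1-\delta)q^2 .
\]
Hence the function
\begin{equation}
\Phi(p,q)=\frac{V(p,q)-(1-\delta)(p^2+q^2)}{\delta(1-\sigma)}
\end{equation}
equals $p^2$ for $|q|\le\sigma|p|$. By symmetry it equals $q^2$ for $|p|\le\sigma|q|$. We define the \emph{gate} by
\begin{equation}
g(a,b)=\sigma^{-1}\big[\Phi(a,\,b+\tfrac12\sigma a)-a^2-b^2\big].
\end{equation}
If $|b|\le\sigma|a|/2$, then $|b+\sigma a/2|\le\sigma|a|$. If $|a|\le\sigma|b|/2$, then $\sigma|b+\sigma a/2|\ge\sigma|b|/2\ge|a|$. Consequently
\begin{equation}\label{cones}
g(a,b)=\begin{cases}
-b^2/\sigma, & |b|\le\sigma|a|/2,\\
ab-(1/\sigma-\sigma/4)\,a^2, & |a|\le\sigma|b|/2 .
\end{cases}
\end{equation}
In particular, for arguments of either sign,
\begin{equation}\label{gate}
\nabla g(a,0)=(0,0),\qquad \nabla g(0,b)=(b,0).
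\end{equation}
A displacement $b$ produces a proportional force on $a$, while a displacement $a$ produces none on $b$. No quadratic energy has this property.

The gate is a positive multiple of $V(a,b+\sigma a/2)$ minus a quadratic form. We fix $\Lambda\ge1$, depending only on $\delta$, so large that
\begin{enumerate}
\item[(G1)] $\nabla g$ has Lipschitz constant at most $\Lambda$;
\item[(G2)] $g+\frac12\Lambda(a^2+b^2)$ is the energy of four bilinear springs together with linear springs.
\end{enumerate}

\subsection{Transmission design: frequency preservation}

Junction II is given by Eq.~\eqref{Wres} with
\begin{equation}\label{wII}
w(a,b)=\chi\,[g(a,b)-ab],\qquad \chi=\sqrt2,\quad k=1 .
\end{equation}
By (G2) and Eq.~\eqref{room}, it can be built with four bilinear springs when $\eta$ is small. Now $\phi(x)=-\chi x$, so Eq.~\eqref{Y} gives $Y=\cos(t-\pi/4)$, and Eq.~\eqref{tune} holds. Appendix~\ref{aA} proves Eq.~\eqref{est} in this case too, and the energy balance again gives $\Tf\ge1-C\eta^2$.

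By Eq.~\eqref{gate}, $\nabla w(0,b)=0$. Thus when $f_L=0$, the equations of motion are satisfied exactly by
\begin{equation}
x=0,\qquad y'+y=2f_R' .
\end{equation}
By uniqueness this is the solution from rest.

\begin{result}\label{r3}
For all small $\eta$, the lossless one-mass junction II has the following properties at every amplitude. A wave $\cos t$ from the left is eventually transmitted as $\cos(t-\pi/4)+O(\eta)$, with $\Tf\ge1-C\eta^2$, for every initial state. A wave of any shape arriving from the right, with the junction at rest, gives $T(t)=0$ for all $t$.
\end{result}

This is consistent with time-reversal symmetry \cite{Fernandes}. Reversing the forward motion gives a solution that transmits almost fully from right to left. In that solution the mass is already oscillating and a weak wave also arrives from the left. It is not the motion that a wave from the right starts from rest.

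\section{Pulse transmission through a chain of gates}\label{s4}

\subsection{System assumptions}

Junction II is resonant and therefore narrowband. Junction III has nodes $n=0,\dots,N$, each with two equal masses $m_n$ of displacements $x_n$ and $y_n$. We take $m_n=h$, except that $m_0=m_N=h/2$. The left bar is attached to $x_0$ and the right bar to $y_N$. Unit dashpots connect $y_0$ and $x_N$ to the ground.

The aim is to make a wave from the left move each pair $(x_n,y_n)$ along a line that turns, as $n$ increases, from the $x$ axis almost to the $y$ axis. A wave from the right should stay on the $y$ axis. We therefore introduce oblique coordinates
\begin{equation}
x_n=\sqrt{1-\rho_n^2}\;\xi_n,\qquad y_n=\zeta_n+\rho_n\xi_n ,
\end{equation}
where, for a frequency $\nu>0$ with $\nu h\le1$,
\begin{equation}\label{rho}
\rho_n=1-(1+\beta)^{-n},\qquad \beta=\frac{\nu h}{2\Lambda}.
\end{equation}

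Write $\Delta\xi_n=\xi_{n+1}-\xi_n$ and $\bar\xi_n=(\xi_{n+1}+\xi_n)/2$, and likewise for other sequences. Sums run over the bonds $n=0,\dots,N-1$. Define a symmetric matrix $\bm K_\rho$ by
\begin{equation}
\bm\xi\tr\bm K_\rho\bm\zeta=\sum_n\Big[\frac{\bar\rho_n\Delta\xi_n\Delta\zeta_n}{h}
+\frac{h\nu^2}{2}\big(\rho_n\xi_n\zeta_n+\rho_{n+1}\xi_{n+1}\zeta_{n+1}\big)\Big].
\end{equation}
Let $\bm K_1$ be the same matrix with every $\rho_n$ replaced by 1. It is the stiffness matrix of a uniform chain with springs $1/h$ and grounding springs $m_n\nu^2$. The elastic energy of junction III is
\begin{align}
W&=W_0+\sum_n\frac{\Delta\rho_n}{\nu}
\Big[g\Big(\nu\bar\zeta_n,\frac{\Delta\xi_n}{h}\Big)+g\Big(\nu\bar\xi_n,\frac{\Delta\zeta_n}{h}\Big)\Big],\label{Wchain}\\
W_0&=\tfrac12\bm\xi\tr\bm K_1\bm\xi+\bm\xi\tr\bm K_\rho\bm\zeta+\tfrac12\bm\zeta\tr\bm K_1\bm\zeta .\notag
\end{align}

We first check that only positive stiffnesses are needed. Let $Q_n$ be the sum of the squares of the four gate arguments on bond $n$. Equation~\eqref{rho} gives
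\begin{equation}\label{drho}
\frac{\Delta\rho_n}{\nu}=\frac{h(1-\rho_{n+1})}{2\Lambda}.
\end{equation}
The inequalities $p^2+2\rho pq+q^2\ge(1-\rho)(p^2+q^2)$ and $\xi_n^2+\xi_{n+1}^2\ge2\bar\xi_n^{\,2}$ show that $W_0$ is positive definite and that
\begin{equation}\label{pos}
W_0\ge\tfrac12\sum_nh(1-\rho_{n+1})Q_n=\Lambda\sum_n\frac{\Delta\rho_n}{\nu}\,Q_n .
\end{equation}
Transfer half of the last expression from $W_0$ to the gates. By (G2), each gate becomes a network with four bilinear springs. The remaining quadratic form is at least $W_0/2$. Thus $W$ is realized by $8N$ bilinear springs together with linear springs.

\subsection{Exact solution}

Let $\bm e_0$ and $\bm e_N$ select the end nodes, and put
\[
\bm M_1=\operatorname{diag}(m_n),\quad \bm B_1=\bm e_0\bm e_0\tr+\bm e_N\bm e_N\tr,\quad
\bm P=\operatorname{diag}(\rho_n),\quad
\bm\Gamma=\begin{pmatrix}\bm I&\bm P\\ \bm P&\bm I\end{pmatrix}.
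\]
The kinetic energy and the damping at the ends both involve only the combination
\[
x_n'^2+y_n'^2=\xi_n'^2+2\rho_n\xi_n'\zeta_n'+\zeta_n'^2 .
\]
The incident waves act on $x_0=\xi_0$ and on $y_N=\zeta_N+\rho_N\xi_N$. Since $\rho_0=0$, Eq.~\eqref{eom} becomes
\begin{equation}\label{chain}
\bm\Gamma\begin{pmatrix}
\bm M_1\bm\xi''+\bm B_1\bm\xi'-2f_L'\bm e_0\\
\bm M_1\bm\zeta''+\bm B_1\bm\zeta'-2f_R'\bm e_N
\end{pmatrix}+\nabla W(\bm\xi,\bm\zeta)=0 .
\end{equation}
The matrix $\bm\Gamma$ is invertible, so the initial value problem has a unique solution.

The product rule $\Delta(\rho\zeta)_n=\bar\rho_n\Delta\zeta_n+\bar\zeta_n\Delta\rho_n$ gives
\begin{equation}\label{prod}
\bm\zeta\tr\bm P\bm K_1\bm\xi=\bm\xi\tr\bm K_\rho\bm\zeta+\sum_n\Delta\rho_n\,\bar\zeta_n\frac{\Delta\xi_n}{h}.
\end{equation}
Consider $W$ to first order about $\bm\zeta=0$. By Eq.~\eqref{gate}, the second gate on each bond contributes nothing, and the first gates contribute precisely the sum in Eq.~\eqref{prod}. The term of first order in $\bm\zeta$ is therefore $\bm\zeta\tr\bm P\bm K_1\bm\xi$. Since $W$ is symmetric in $\bm\xi$ and $\bm\zeta$, we obtain
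\begin{equation}\label{key}
\nabla W(\bm\xi,0)=\bm\Gamma\begin{pmatrix}\bm K_1\bm\xi\\0\end{pmatrix},\qquad
\nabla W(0,\bm\zeta)=\bm\Gamma\begin{pmatrix}0\\ \bm K_1\bm\zeta\end{pmatrix}.
\end{equation}

Equations~\eqref{chain} and \eqref{key} now give the solutions from rest for arbitrary incident waveforms:
\begin{subequations}\label{exact}
\begin{align}
f_R=0:&\quad \bm\zeta=0,\quad \bm M_1\bm\xi''+\bm B_1\bm\xi'+\bm K_1\bm\xi=2f_L'\bm e_0,\quad T=y_N=\rho_N\xi_N;\label{left}\\
f_L=0:&\quad \bm\xi=0,\quad \bm M_1\bm\zeta''+\bm B_1\bm\zeta'+\bm K_1\bm\zeta=2f_R'\bm e_N,\quad T=x_0=0 .
\end{align}
\end{subequations}
Each wave sees a uniform \emph{linear} chain. The sliders move anharmonically, but no harmonics or intermodulation products reach the masses or the bars. The linear chain is exponentially stable, because $\bm K_1$ is positive definite and a mode vanishing at a damped end vanishes at every node.

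\subsection{Transmission design: an arbitrary band}

Consider Eq.~\eqref{left} with $f_L=e^{i\omega t}$ in the pass band, and put
\begin{equation}
\Omega=\sqrt{\omega^2-\nu^2},\qquad \sin\frac\theta2=\frac{h\Omega}{2},\qquad
\gamma=\frac{\sin\theta}{\omega h}=\frac{\Omega}{\omega}\sqrt{1-\frac{h^2\Omega^2}{4}} .
\end{equation}
The equations at nodes $N,\dots,1$ give $\xi_{N-j}=\xi_N(\cos j\theta+i\gamma^{-1}\sin j\theta)$. The equation at node 0 is $(\xi_0\cos\theta-\xi_1)/h+i\omega\xi_0=2i\omega f_L$. Hence the forward transfer function is
\begin{equation}\label{S}
S(\omega)=\frac{\rho_N}{\cos N\theta+\frac i2(\gamma+\gamma^{-1})\sin N\theta}.
\end{equation}
The denominator has modulus at least 1 and differs from $e^{iN\theta}$ by at most $(1-\gamma)^2/(2\gamma)$. With the delay $D=Nh$, it follows that
\begin{equation}\label{four}
|S(\omega)-e^{-i\omega D}|\le(1-\rho_N)+D(\omega-\Omega)+N(\theta-h\Omega)+\frac{(1-\gamma)^2}{2\gamma}.
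\end{equation}

Given a band $0<\omega_1\le\omega\le\omega_2$ and $0<\epsilon<1$, choose
\begin{equation}\label{par}
J=4\Lambda\ln\frac4\epsilon,\quad \nu=\frac{\epsilon\omega_1}{4J},\quad D=\frac J\nu,\quad
N=\Big\lceil\frac{(D\omega_2)^{3/2}}{\sqrt\epsilon}\Big\rceil,\quad h=\frac DN .
\end{equation}
Then $\nu\le\epsilon\omega_1/4$ and $(h\omega_2)^2\le\epsilon/(D\omega_2)\le\epsilon$. The prescribed band thus lies in the pass band, and $\nu h\le1$. Each term in Eq.~\eqref{four} is at most $\epsilon/4$:
\begin{enumerate}
\item Since $\ln(1+\beta)\ge\beta/2$, we have $1-\rho_N\le e^{-J/(4\Lambda)}=\epsilon/4$.
\item We have $D(\omega-\Omega)\le D\nu^2/\omega_1=\epsilon/4$.
\item Since $\arcsin s-s\le s^3$ on $[0,\frac12]$, we have $N(\theta-h\Omega)\le(D\omega_2)^3/(4N^2)\le\epsilon/4$.
\item Since $1\ge\gamma\ge\gamma^2\ge1-\epsilon/2$, the last term is at most $\epsilon^2/4$.
\end{enumerate}
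Together with Eqs.~\eqref{exact}, this proves our main result.

\begin{result}\label{r4}
Let the stiffness ratio of the bilinear springs, the band $[\omega_1,\omega_2]$ and the tolerance $\epsilon\in(0,1)$ be given. Junction III, with the parameters \eqref{par}, is passive and has
\[
N=O\big((\omega_2/\omega_1)^{3/2}\,\epsilon^{-2}\ln^3(4/\epsilon)\big)
\]
cells. Started from rest, it has the following properties for every incident waveform and amplitude.
\begin{enumerate}
\item[(a)] For incidence from the right, $T(t)=0$ for all $t$.
\item[(b)] For incidence from the left, the map $f_L\mapsto T$ is linear and time invariant, with transfer function satisfying $|S(\omega)-e^{-i\omega D}|\le\epsilon$ for $\omega_1\le|\omega|\le\omega_2$.
\end{enumerate}
\end{result}

Passivity gives $|S|\le1$ at all frequencies. If a pulse has at most a fraction $\epsilon^2$ of its energy outside the band, Parseval's identity therefore gives
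\begin{equation}\label{pulse}
\|T'-f_L'(\,\cdot-D)\|_{L^2}\le3\epsilon\,\|f_L'\|_{L^2}.
\end{equation}

\subsection{Lossless version}

For pulses the dashpots are unnecessary. Suppose $f_L'$ is supported in $[0,D_0]$. Replace each dashpot by a finite bar of unit impedance, with a free far end and round-trip time $D+D_0$. The junction is now lossless, and its motion is unchanged for $t\le D+D_0$.

That interval contains the whole delayed pulse, and Eq.~\eqref{pulse} still holds on it. At least a fraction $1-6\epsilon$ of the incident energy is transmitted during the interval. By energy conservation, all later echoes carry at most a fraction $6\epsilon$.

For incidence from the right, $\bm\xi=0$ persists for all time. The finite bar at $x_N$ is never excited. The one at $y_0$ only adds a force to the second row inside the parentheses of Eq.~\eqref{chain}, because $\rho_0=0$. The backward transmission remains exactly zero.

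\subsection{Stability and tolerance}

The exact solutions lie in invariant subspaces, so we must check that small disturbances do not drive the motion away from them. Appendix~\ref{aB} proves the following.

\begin{result}\label{r5}
Let a unit sinusoid of any frequency be incident on either side of junction III with dashpots, or on the right of junction II. The steady state reached from rest is locally exponentially stable. Moreover, there are $r_0>0$ and $C$, depending on the design and the frequency, with the following property. Suppose the initial state, any additional applied forces, and the errors in the nonzero masses, stiffnesses and lever ratios are all of size at most $r\le r_0$. Then the motion eventually stays within $Cr$ of that steady state. In particular, the backward energy leakage is $O(r^2)$.
\end{result}

\section{Conclusion}\label{s5}

Bilinear springs allow passive diodes that are arbitrarily close to ideal at all amplitudes. One spring is enough for the energy, although its steady states are reciprocal at the incident frequency. Four springs preserve the frequency and block exactly. A chain of four-spring gates preserves whole waveforms over any prescribed band, and its one-sided scattering problems can be solved exactly.

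These results establish what is attainable within the ideal lumped model, and the designs have not been optimized. The mass in junctions I and II and the length of junction III grow quickly as the tolerance is reduced, and we have not estimated $r_0$. The exact blocking holds for a wave arriving from one side on a junction at rest. We do not claim isolation when strong waves arrive from both sides, which time reversal rules out for lossless devices \cite{Fernandes}. For broadband signals of unlimited duration our construction needs dashpots, which absorb at most a fraction $1-\rho_N^2\le\epsilon/2$ of the forward energy. We leave open whether a finite lossless junction can do the same.

\appendix

\section{Resonator dynamics}\label{aA}

We prove Eq.~\eqref{est} by averaging over one period with explicit error bounds. Constants are independent of $\eta$ and of the initial state. With $f_L=\cos t$ and $f_R=0$, junctions I and II both obey
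\begin{subequations}\label{A1}
\begin{align}
m(x''+x)+x'+kx+\phi_x(x)\,y+j\phi(x)/\eta+r_1&=2f_L',\\
y'+y+\phi(x)+r_2&=0,
\end{align}
\end{subequations}
where $\phi_x=d\phi/dx$ and
\begin{equation}\label{A2}
|r_1|\le C|y|,\qquad r_1=0\ \text{ if }\ |x|>C\eta|y|,\qquad |r_2|\le C\eta|y| .
\end{equation}
For junction I, $j=1$ and we set $\phi_x(0)=0$. The bounds follow from $\partial_yw=\eta\,\partial_xw=-\chi|x+\eta y|$. For junction II, $j=0$, $r_1=\chi g_a/\sqrt\eta$ and $r_2=\chi\sqrt\eta\,g_b$. The bounds follow from Eq.~\eqref{cones} and from $|\nabla g(a,b)|\le\Lambda|b|$, which is a consequence of Eq.~\eqref{gate} and (G1).

For complex $A$, put $X_A=\Re(Ae^{it})$, and let $Y_A$ be the periodic solution of $Y_A'+Y_A+\phi(X_A)=0$. It is Lipschitz in $A$, with $Y_0=0$ and $Y_1=Y$. For $X=\cos t$, Eqs.~\eqref{Y} and \eqref{tune} give
\begin{align*}
2\langle\phi_x(X)\,Y X\rangle&=2\langle\phi(X)Y\rangle=-2\langle Y^2\rangle=-k,\\
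2\langle\phi_x(X)\,Y X'\rangle&=-2\langle\phi(X)Y'\rangle=2\langle Y'^2\rangle=1 .
\end{align*}
By scaling and time translation, the first harmonic of $\phi_x(X_A)Y_A$ is $X_A'-kX_A$ for every $A$. The function $j\phi(X_A)$ has period $\pi$ and so has no first harmonic.

Put $\mu=1/m=\eta^3$ and $\mathcal A(t)=(x-ix')e^{-it}$, so that
\begin{equation}\label{A3}
\mathcal A'=-i(x''+x)e^{-it}.
\end{equation}
Consider one period $0\le t\le2\pi$, and write
\[
A=\mathcal A(0),\qquad d=|A-1|,\qquad v=|y(0)-Y_A(0)|,\qquad U=1+d+v .
\]
Gronwall's inequality gives $|x|+|x'|+|y|\le CU$ on this period. Equations~\eqref{A1}--\eqref{A3} then give $|\mathcal A'|\le C\mu U/\eta=C\eta^2U$, and hence
\begin{equation}\label{A4}
|x-X_A|+|x'-X_A'|\le C\eta^2U,\qquad |y-Y_A|\le ve^{-t}+C\eta U .
\end{equation}
In particular, $|\phi(x)-\phi(X_A)|/\eta\le C\eta U$.

Let $\mathcal B$ be the set of times in the period at which $|X_A|\le C_1\eta U$. For $C_1$ large enough, $r_1=0$ and $\phi_x(x)=\phi_x(X_A)$ outside $\mathcal B$. The measure of $\mathcal B$ satisfies $|A|\,|\mathcal B|\le C\eta U$. Also $|y|+|Y_A|\le C(|A|+v+\eta U)$ throughout the period. Therefore
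\begin{equation}
\int_0^{2\pi}\big|\phi_x(x)y+r_1-\phi_x(X_A)Y_A\big|\,dt\le C(v+\eta U).
\end{equation}
Up to an error $C(v+\eta U)$, the first harmonic of $m(x''+x)$ is thus $2(f_L'-X_A')$. Integrating Eq.~\eqref{A3} gives
\begin{equation}\label{A6}
\big|\mathcal A(2\pi)-A-2\pi\mu(1-A)\big|\le C\mu(v+\eta U).
\end{equation}

Let $d_+$ and $v_+$ be the values of $d$ and $v$ for the next period. For small $\eta$, Eqs.~\eqref{A4} and \eqref{A6} imply
\begin{equation}\label{A7}
d_+\le(1-6\mu)d+C_2\mu(v+\eta),\qquad v_+\le\tfrac12v+C_2\eta(1+d).
\end{equation}
If $4C_2^2\eta\le1$ and $\mu\le1/20$, the quantity $L=d+4C_2\mu v$ satisfies
\[
L_+\le(1-5\mu)L+C\mu\eta .
\]
Hence $\limsup d\le C\eta$, and Eq.~\eqref{A7} then gives $\limsup v\le C\eta$. Equation~\eqref{A4} and the equation for $y'$ complete the proof of Eq.~\eqref{est}.

\section{Stability of the exact steady states}\label{aB}

Write the equations as $\bm Z'=\bm F(\bm Z)+\bm p(t)$, where $\bm F$ is globally Lipschitz, and let $\bm Z_*(t)$ be the steady state. We first show that, except at finitely many times per period, $\bm F$ coincides near $\bm Z_*(t)$ with one fixed linear map $\bm H$, whose eigenvalues have negative real parts.

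For junction II, the steady state has $x=0$ and $y$ a nonzero sinusoid. Near it, whenever $y\ne0$, Eq.~\eqref{cones} gives $w=-\chi(1/\sigma-\sigma/4)x^2/\eta$. The homogeneous equations decouple into $y'+y=0$ and a damped oscillator, whose stiffness is positive for small $\eta$.

For junction III take incidence from the left; the other side is treated in the same way. In the steady state of Eq.~\eqref{left}, $\xi_N$ is not identically zero, since otherwise every $\xi_n$ would vanish. The mean power through each bond is
\[
-\langle\bar\xi_n'\,\Delta\xi_n\rangle/h=\langle\xi_N'^2\rangle>0 .
\]
Thus $\bar\xi_n$ and $\Delta\xi_n$ are nonzero sinusoids. Away from their zeros, each gate lies in the interior of a fixed one of the two regions in Eq.~\eqref{cones}. There $W$ equals a fixed quadratic form $W_*$, and $W_*\ge W_0/2$ by (G1) and Eq.~\eqref{pos}.

Because $W_*$ is positive definite, a mode of this linear system that does not decay must have zero dissipation. Both of its components then vanish at node $N$. The $2\times2$ block of $W_0$ that couples nodes $n$ and $n+1$ has smallest singular value $(1-\bar\rho_n)/h\ge(1-\rho_{n+1})/h$. By Eq.~\eqref{drho} and $\nu h\le1$, the gates change this block in norm by at most
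\[
\Lambda\frac{\Delta\rho_n}{\nu}\Big(\frac{\nu^2}{4}+\frac1{h^2}\Big)\le\frac58\,\frac{1-\rho_{n+1}}{h}.
\]
All coupling blocks are therefore invertible, and the mode vanishes successively at every node. This proves the claim about $\bm H$.

Choose an inner product and $\alpha>0$ with $(\bm u,\bm H\bm u)\le-2\alpha\|\bm u\|^2$. For $\|\bm u\|\le s$,
\[
\|\bm F(\bm Z_*+\bm u)-\bm F(\bm Z_*)-\bm H\bm u\|\le q_s(t)\|\bm u\| .
\]
Here $q_s$ is periodic and bounded independently of $s$. It vanishes outside a set whose measure per period tends to zero with $s$. Fix $s$ so that $\langle q_s\rangle\le\alpha$.

The forces and parameter errors in Result~\ref{r5} change the right side of the equations by $O(r)$ on bounded sets. This includes their effect on the sliders, each of which minimizes a strongly convex energy and so shifts by $O(r)$. The deviation $\bm u=\bm Z-\bm Z_*$ therefore obeys $\|\bm u\|'\le(-2\alpha+q_s)\|\bm u\|+Cr$ while $\|\bm u\|\le s$. Hence
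\begin{equation}\label{B1}
\|\bm u(t)\|\le Ce^{-\alpha(t-t_0)}\|\bm u(t_0)\|+Cr .
\end{equation}
If $\|\bm u(t_0)\|$ and $r$ are small enough, the right side stays below $s$, so Eq.~\eqref{B1} holds for all $t\ge t_0$. Setting $r=0$ gives local exponential stability.

Finally, the unperturbed solution from rest obeys a stable linear equation and converges to $\bm Z_*$. It is therefore as close as required at some finite time $t_0$. By Gronwall's inequality, the perturbed solution differs from it by $O(r)$ on $[0,t_0]$. Equation~\eqref{B1} then applies, which proves Result~\ref{r5}.

\end{document}
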